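\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\sem}{sem}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\bclique}{BlockClique}

\title{A Short Proof of Length Lower Bounds for\\
Tree-Like Semantic Proof Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
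\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of de Rezende,
Engstr\"om, Ghannane and Risse: a tree-like semantic proof system with
at most $\exp(n^{2-\eps})$ distinct lines needs length
$n^{\Omega(\eps^2D)}$ to refute the clique formula of a random graph
with edge probability $n^{-2/D}$. The original proof uses a structure
theorem for minimum vertex covers and a high-moment bound for character
sums. We use the greedy matching algorithm and Hoeffding's inequality
instead. The same argument allows $D$ to be polynomial rather than
logarithmic in $n$, in which case the lower bound is exponential.
\end{abstract}

\section{Introduction}

A central goal of proof complexity, going back to Cook and
Reckhow~\cite{CR79}, is to find formulas that have no short refutations
in strong proof systems. Many known lower bounds exploit the failure of
a system to carry out some elementary piece of reasoning, such as
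counting. Methods that do not need such a weakness are scarce, and it is
worth understanding them in their simplest form.

\subsection{Lower Bounds for Proof Systems with Few Lines}

De Rezende, Engstr\"om, Ghannane and Risse~\cite{dREGR26} recently gave
such a method. They allow every sound inference from two premises. They
require only that refutations are tree-like and that all derived lines
come from a set of bounded size, fixed before the formula is sampled.
Their main theorem is the case $D\le 2\log n$ of the following
statement.

\begin{theorem}[informal]\label{thm:informal}
Fix any set of at most $\exp(n^{2-\eps})$ lines, and let $D$ and $k$ be
at most a small power of $n$. For almost every $k$-partite graph with
blocks of size $n$ and edge probability $n^{-2/D}$, tree-like semantic
refutations of the $k$-clique formula over these lines have length
$n^{\Omega(\eps^2D)}$.
\end{theorem}

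From this they deduce superpolynomial lower bounds for tree-like Frege
with bounded line size and for tree-like threshold systems of polynomial
degree, as well as clique lower bounds for tree-like cutting planes and
resolution over parities. We prove Theorem~\ref{thm:informal} using no
outside result other than Hoeffding's inequality.

\subsection{Comparison with the Earlier Proof}

We keep the outline of~\cite{dREGR26}. A short refutation partitions the
potential cliques into few sets. Each set belongs to a fixed small
family, and all its members share a missing edge. One then finds a
signed measure of total mass about $1$ that gives tiny mass to every
such set. This \emph{pseudo-measure} method is due to de Rezende,
Potechin and Risse~\cite{dRPR24}, who were inspired by
pseudo-calibration~\cite{BHK19}. The measure is a truncation of the
Fourier expansion of the clique indicator, which has one character for
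each graph $H$ on $k$ vertices.

Both papers truncate according to the vertex cover number of $H$. The
analysis in~\cite{dREGR26} then rests on two pieces of machinery
from~\cite{dRPR24}, and we dispense with both.
\begin{enumerate}
\item The first is the theory of \emph{cores}
  \cite[Lemma~2.4, Proposition~4.3 and Theorem~4.4]{dRPR24}, which
  sorts graphs into intervals in a way that respects their minimum
  vertex covers. We use a different measure, truncated according to the
  size of the \emph{greedy matching} of $H$. The graphs with a given
  greedy matching evidently form an interval, so there is nothing to
  construct.
\item The second is a tail bound for weighted character sums
  \cite[Lemma~8.5]{dRPR24}, applied with moments of order nearly $n^2$.
  We average over one edge of the matching at a time. Each step is then
  a sum of $n^2$ independent variables.
\end{enumerate}
There are $k^{O(r)}$ matchings of size $r$, whereas the bound on the
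number of cores has an additional factor $2^{O(r^2)}$. This is why we do
not need $D$ to be logarithmic.

Several smaller steps also come from~\cite{dRPR24,dREGR26}: cancelling
characters along a missing edge, summing characters over an interval,
bounding the result by common neighbourhoods, and using a matching as
the source of concentration. Grouping graphs into intervals by the
output of a greedy procedure is an old device, used for instance in
Penrose's tree-graph identity~\cite{Pen67}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:result}
states the theorem formally. The proof is in Section~\ref{sec:proof},
and Section~\ref{sec:conclusion} raises two questions.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the binary logarithm and $[k]$ for
$\{1,\dots,k\}$. The number $\eps>0$ is a constant, $n$ is sufficiently
large in terms of $\eps$, and all other parameters may depend on $n$. An
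event holds \emph{asymptotically almost surely} (a.a.s.) if its
probability tends to $1$ as $n\to\infty$.

\subsection{Graphs and Probability}

Fix disjoint \emph{blocks} $V_1,\dots,V_k$ of $n$ vertices each. Two
vertices from different blocks form a \emph{potential edge}, and
$G\sim\calG(n,k,p)$ contains each potential edge independently with
probability $p$. The elements of $\calT=V_1\times\dots\times V_k$ are
called \emph{tuples}, and we also view them as vertex sets. For
$A\subseteq[k]$ let $t_A=\{t_i : i\in A\}$. A set $Q\subseteq\calT$ is
\emph{ruled out by a missing edge} if some potential edge absent from
$G$ lies in every $t\in Q$. Such a set contains at most an $n^{-2}$
fraction of all tuples.

To distinguish them from edges of $G$, we call the elements of
$K=\binom{[k]}{2}$ \emph{pairs}. A \emph{matching} is a set
$M\subseteq K$ of disjoint pairs, and $V(M)\subseteq[k]$ is their union.

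\begin{theorem}[Hoeffding~\cite{Hoe63}]
Let $Z$ be the average of $N$ independent random variables, each ranging
over an interval of length at most $b$. For every $\lambda>0$, the
probability that $Z$ differs from its mean by more than $\lambda b$ is
at most $2\exp(-2\lambda^2N)$.
\end{theorem}

\subsection{Proof Complexity}

Let $\calF=(F_m : m\in\mathbb{N})$, where $F_m$ is a set of Boolean
functions of $m$ variables. A \emph{$\sem(\calF)$ refutation} of a CNF
formula in $m$ variables is a sequence $f_1,\dots,f_s$ of Boolean
functions, called \emph{lines}, that ends with the constant $1$. Each
line $f_i$ is of one of two kinds:
\begin{itemize}
\item an \emph{axiom}, which is the indicator of the assignments
  falsifying some clause of the formula;
\item a \emph{derived line}, which belongs to $F_m$ and satisfies
  $f_i\le f_j\lor f_l$ for some $j,l<i$.
\end{itemize}
The \emph{length} is $s$. The refutation is \emph{tree-like} if no line
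is a premise of two inferences.

\subsection{Clique Formulas}\label{sec:formulas}

We treat the same class of encodings as~\cite{dREGR26}. Let $Y$ have one
variable for each potential edge, so that assignments to $Y$ are
$k$-partite graphs. A \emph{block encoding} is a CNF formula
$\bclique(X,Y)$ such that
\begin{enumerate}
\item no clause has more than one $Y$-literal;
\item the restriction $\bclique(X,G)$ is unsatisfiable if $G$ has no
  $k$-clique;
\item each tuple $t$ has an assignment $\rho_t$ to $X$ which, for every
  $G$, satisfies $\bclique(X,G)$ exactly when $t$ is a clique of $G$.
\end{enumerate}
For a function $f$ of $X$ let $Q(f)=\{t\in\calT : f(\rho_t)=1\}$, and
for a set $F$ of such functions let $Q(F)=\{Q(f) : f\in F\}$. The
encoding enters the lower bound only through the following observation
from~\cite{dREGR26}.

\begin{lemma}\label{lem:axioms}
If $f$ is an axiom of $\bclique(X,G)$, then $Q(f)$ is empty or ruled out
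by a missing edge.
\end{lemma}

\begin{proof}
Let $C$ be a clause of $\bclique(X,Y)$ whose restriction by $G$ gives
$f$, and let $t\in Q(f)$. Since $\rho_t$ falsifies all $X$-literals of
$C$, the clause has a unique $Y$-literal, and this literal is true in
every graph in which $t$ is a clique. It is therefore the positive
literal of a potential edge inside $t$. This edge depends only on $C$,
and it is absent from $G$ because $G$ does not satisfy $C$.
\end{proof}

\section{Lower Bounds for Clique Formulas}\label{sec:result}

\begin{theorem}\label{thm:main}
Fix $\eps>0$, let $D,k\le n^{\eps/48}$ be positive integers, and let
$\bclique(X,Y)$ be any block encoding. Suppose that $\calF$ satisfies
$|Q(F_{|X|})|\le\exp(n^{2-\eps})$. Then for $G\sim\calG(n,k,n^{-2/D})$,
a.a.s.\ every tree-like $\sem(\calF)$ refutation of $\bclique(X,G)$ has
length at least $n^{\eps^2D/4000}$.
\end{theorem}

The main theorem of~\cite{dREGR26}, Theorem~4.1 there, is the bound
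$n^{\Omega(\eps^2D)}$ for $k<n^{\eps/61}$ and $D\le2\log n$. It is thus
a special case, and its applications to concrete proof systems carry
over unchanged. For $D\le 2\log n$ the bound is at most quasipolynomial
in $n$. Denser graphs give more.

\begin{corollary}
In Theorem~\ref{thm:main} take $k=\lfloor n^{\eps/48}\rfloor$ and
$D=k-2$. Then a.a.s.\ $\bclique(X,G)$ is unsatisfiable and all its
tree-like $\sem(\calF)$ refutations have length at least
$2^{n^{\eps/48}}$.
\end{corollary}

\begin{proof}
The expected number of $k$-cliques is $n^{k-k(k-1)/D}<1/n$, and
$(\eps^2D/4000)\log n\ge n^{\eps/48}$ for large $n$.
\end{proof}

For the binary encoding, dense random graphs were already known to give
exponential lower bounds for cutting planes and for bounded-depth
resolution over parities~\cite{dREGJR26}.

\section{Length Lower Bounds from Greedy Matchings}\label{sec:proof}

We now prove Theorem~\ref{thm:main}. We may assume that $k\ge2$ and
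$\eps\le2$, since otherwise no refutation exists.\footnote{For $k=1$ the
formula is satisfiable. For $\eps>2$ we have $|Q(F_{|X|})|\le1$. By
Lemma~\ref{lem:axioms} the last line is not an axiom, so all derived
lines $f$ have $Q(f)=\calT$. But the first of them follows from two
axioms, which cover at most a $2n^{-2}$ fraction of $\calT$.} Set
\begin{equation}\label{eq:parameters}
  p=n^{-2/D}\quad\text{and}\quad d=\lfloor \eps D/100\rfloor,
  \qquad\text{so that}\qquad p^{4d}\ge n^{-\eps/12}.
\end{equation}
For a potential edge $uv$ let $\calT_{uv}$ be the set of tuples
containing it. Let $\calB$ consist of the sets in $Q(F_{|X|})$, all sets
$\calT_{uv}$, the empty set, and the complements of all these. Let
$\calQ$ be the family of intersections of at most $2D\log n$ members of
$\calB$. This family contains $\calT$, does not depend on $G$, and
satisfies
\begin{equation}\label{eq:family}
  \ln|\calQ| = O\bigl(D\,n^{2-\eps}\log^2n\bigr)\le n^{2-3\eps/4}.
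\end{equation}

\paragraph{Organization.}
In Section~\ref{sec:measure} we define the pseudo-measure and reduce the
theorem to two estimates for it. In Section~\ref{sec:good} we prove
these estimates for \emph{good} graphs, and in Section~\ref{sec:random}
we show that $G$ is a.a.s.\ good.

\subsection{The Pseudo-Measure and the Main Theorem}\label{sec:measure}

For a pair $e\in K$ define two functions on $\calT$, both depending on
$G$, by
\[
  w_e(t)=\ind[t_e\in E(G)]/p
  \qquad\text{and}\qquad
  \chi_e(t)=w_e(t)-1 .
\]
For $H\subseteq K$ let $w_H=\prod_{e\in H}w_e$ and
$\chi_H=\prod_{e\in H}\chi_e$. Multiplying out
$w_R=\prod_{e\in R}(1+\chi_e)$ shows that for disjoint $L,R\subseteq K$,
\begin{equation}\label{eq:interval}
  \sum_{L\subseteq H\subseteq L\cup R}\chi_H=\chi_L\,w_R .
\end{equation}
In particular the sum of all $\chi_H$ is $w_K$, a multiple of the clique
indicator. We truncate this sum as follows.

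Fix a linear order on $K$. The \emph{greedy matching} $\gr(H)$ is
obtained by scanning the pairs of $H$ in order and keeping each pair
that is disjoint from all pairs kept so far. Define
\[
  \varphi=\sum_{H\subseteq K\,:\;|\gr(H)|\le d}\chi_H
  \qquad\text{and}\qquad
  \mu(Q)=\E[\ind_Q\,\varphi] .
\]
Here and below, $\E$ is the average over a uniformly random tuple $t$,
with $G$ fixed. The \emph{pseudo-measure} $\mu$ is additive on disjoint
sets.

\begin{theorem}\label{thm:measure}
If $d\ge1$, then a.a.s.\ $\mu(\calT)\ge1/2$, and
$|\mu(Q)|\le6n^{-\eps d/16}$ for every $Q\in\calQ$ that is ruled out by
a missing edge.
\end{theorem}

To apply this we turn a refutation into a partition. As
in~\cite{dREGR26}, we use the balancing argument of Spira and
Brent~\cite{Spi71,Bre74}.

\begin{lemma}\label{lem:partition}
If $\bclique(X,G)$ has a tree-like $\sem(\calF)$ refutation of length
$s\le n^D$, then $\calT$ can be partitioned into at most $s$ members of
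$\calQ$, each ruled out by a missing edge.
\end{lemma}

\begin{proof}
In the tree of the refutation, label each line $f$ by $Q(f)$. Using
Lemma~\ref{lem:axioms}, enlarge each nonempty leaf label to a set
$\calT_{uv}$ with $uv\notin E(G)$. All labels now lie in $\calB$.

Say that a labelled tree \emph{covers} $P\subseteq\calT$ if $P$ is
contained in the root label, and every $t\in P$ in the label of an inner
node is also in the label of one of its children. Our tree covers
$\calT$. Replacing a node that has only one child by that child
preserves covering, so we may always assume that inner nodes have two
children.

Suppose that a tree with $\ell\ge2$ leaves covers $P$. Descend from the
root, always to a child with the most leaves, until reaching a subtree
with at most $2\ell/3$ leaves. It has more than $\ell/3$ leaves. If $B$
is the label of its root, then this subtree covers $P\cap B$, and the
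tree left after deleting it covers $P\setminus B$. Recurse on both.

Starting from $P=\calT$, the recursion has depth at most
$\log_{3/2}s\le2D\log n$. It ends with one part for each leaf, and this
part is contained in the label of the leaf. Discard the empty parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a refutation of length $s$. We may assume $s\le n^D$ and take
the partition from Lemma~\ref{lem:partition}. Every part has density at
most $n^{-2}$, so $s\ge n^2$. This suffices if $d=0$, because then
$\eps^2D<200$. If $d\ge1$, then $d\ge\eps D/200$. Summing $\mu$ over the
parts and applying Theorem~\ref{thm:measure} gives
$1/2\le 6s\,n^{-\eps d/16}$. Hence
$s\ge n^{\eps^2D/3200}/12\ge n^{\eps^2D/4000}$.
\end{proof}

\subsection{Bounding the Pseudo-Measure on Good Graphs}\label{sec:good}

For a matching $M$, let $R(M)$ be the set of pairs that intersect an
earlier pair of $M$. It is disjoint from $M$, and
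\begin{equation}\label{eq:greedy}
  \gr(H)=M
  \quad\Longleftrightarrow\quad
  M\subseteq H\subseteq M\cup R(M).
\end{equation}
Indeed, every discarded pair intersects an earlier kept pair.
Conversely, if $H$ lies in this interval, then by induction along the
scan its pairs in $M$ are kept and its pairs in $R(M)$ are discarded.
In view of~\eqref{eq:interval}, this leads to functions of the following
form.

\begin{definition}[Terms and Good Graphs]
A \emph{term of order $r$} is a product $\chi_Mw_R$, where $M$ is a
matching of size $r$ and $R\subseteq K\setminus M$ consists of pairs
that intersect $V(M)$. The graph $G$ is \emph{good} if
\[
  \bigl|\E[\ind_Q\,\chi_Mw_R]\bigr|\le3n^{-\eps r/4}
\]
for all $Q\in\calQ$ and all terms $\chi_Mw_R$ of order $1\le r\le2d$.
\end{definition}

\begin{lemma}\label{lem:random}
The graph $G\sim\calG(n,k,p)$ is a.a.s.\ good.
\end{lemma}

We postpone the proof to Section~\ref{sec:random} and first deduce the
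two estimates for $\mu$.

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
Assume that $G$ is good. By \eqref{eq:interval} and~\eqref{eq:greedy},
\[
  \varphi=1+\sum_{1\le|M|\le d}\chi_M\,w_{R(M)},
\]
where $M$ ranges over matchings. There are at most $k^{2r}$ matchings of
size $r$, so
\[
  |\mu(\calT)-1|\le\sum_{r\ge1}3k^{2r}n^{-\eps r/4}\le1/2 .
\]

Now let $Q\in\calQ$ be ruled out by a missing edge between $V_i$ and
$V_j$, and put $e=\{i,j\}$. On $Q$ we have $\chi_e=-1$, and therefore,
on $Q$,
\begin{equation}\label{eq:cancel}
  \varphi=\sum_{H\subseteq K\setminus\{e\}}
  \Bigl(\ind\bigl[|\gr(H)|\le d\bigr]
       -\ind\bigl[|\gr(H\cup\{e\})|\le d\bigr]\Bigr)\chi_H .
\end{equation}
Group the sets $H$ according to the two matchings $M=\gr(H)$ and
$M'=\gr(H\cup\{e\})$. Within a group, the coefficient
in~\eqref{eq:cancel} is a constant in $\{0,\pm1\}$. Fix a nonempty group
and let $r=|M|$.

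Every pair of $M'\setminus\{e\}$ intersects $V(M)$, and every pair of
$M$ intersects $V(M')$. Thus $|M'\setminus\{e\}|\le2r$ and $r\le2|M'|$.
A nonzero coefficient requires $r\le d<|M'|$ or $|M'|\le d<r$, and in
either case
\[
  d/2\le r\le2d .
\]

By~\eqref{eq:greedy} the group is an intersection of two intervals of
subsets of $K\setminus\{e\}$, so it is itself an interval. Its least
element is $M\cup N$, where $N=M'\setminus(M\cup\{e\})$, and its
greatest element is contained in $M\cup R(M)$. By~\eqref{eq:interval}
the sum of $\chi_H$ over the group is $\chi_M\chi_Nw_R$, where $N$ and
$R$ are disjoint subsets of $R(M)$. Multiplying out
$\chi_N=\prod_{f\in N}(w_f-1)$ turns this into a sum of
$2^{|N|}\le4^r$ terms of order $r$, with signs $\pm1$.

For a given $r\ge1$ there are at most $(k^2/2)^r$ choices of $M$ and at
most $2(k^2/2)^{2r}$ choices of $M'$. Together they yield at most
$2(k^2/2)^{3r}4^r\le k^{6r}\le n^{\eps r/8}$ terms. As $G$ is good,
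\[
  |\mu(Q)|\le\sum_{d/2\le r\le2d}n^{\eps r/8}\cdot3n^{-\eps r/4}
  \le6n^{-\eps d/16}. \qedhere
\]
\end{proof}

\subsection{Almost All Graphs Are Good}\label{sec:random}

For $h\colon\calT\to\mathbb{R}$ and $A\subseteq[k]$ let
\[
  \norm{h}_A=\max_{\sigma}\,\bigl|\E[\,h\mid t_A=\sigma\,]\bigr| ,
\]
where $\sigma$ ranges over the possible values of $t_A$. In particular
$\norm{h}_\emptyset=|\E[h]|$. Put $\theta=n^{-\eps/3}$, and recall that
$\eps\le2$ and hence $k\le n^{1/24}$. We apply Hoeffding's inequality
twice. The first application removes one character at the price of
fixing its two coordinates.

\begin{claim}\label{clm:step}
A.a.s.\ the following holds for all $h=\ind_Q\chi_Mw_R$ with
$Q\in\calQ$ and disjoint $M,R\subseteq K$. If $e\in K\setminus(M\cup R)$
and $A\subseteq[k]\setminus e$, then
\[
  \norm{h\chi_e}_A\le(\theta/p)\,\norm{h}_{A\cup e}.
\]
\end{claim}

\begin{proof}
Fix $Q$, $M$, $R$, $e=\{i,j\}$, $A$ and a value $\sigma$ of $t_A$.
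Condition on all of $G$ except the edges between $V_i$ and $V_j$. This
determines $h$, so
\[
  \E[\,h\chi_e\mid t_A=\sigma\,]
  =\frac1{n^2}\sum_{u\in V_i,\,v\in V_j}
   \E[\,h\mid t_A=\sigma,\ t_i=u,\ t_j=v\,]
   \left(\frac{\ind[uv\in E(G)]}{p}-1\right)
\]
is an average of $n^2$ independent variables of mean zero, each ranging
over an interval of length at most $b=\norm{h}_{A\cup e}/p$. Its
absolute value exceeds $\theta b$ with probability at most
$2\exp(-2n^{2-2\eps/3})$. By~\eqref{eq:family}, the number of choices of
$(Q,M,R,e,A,\sigma)$ is at most
$|\calQ|\,3^{k^2}k^2(n+1)^k=\exp\bigl(o(n^{2-2\eps/3})\bigr)$, so a union
bound proves the claim.
\end{proof}

\begin{claim}\label{clm:neighbours}
A.a.s.\ every set $S$ of at most $4d$ vertices from distinct blocks has
at most $(1+1/k)\,p^{|S|}n$ common neighbours in each block disjoint
from $S$.
\end{claim}

\begin{proof}
The $n$ vertices of such a block are common neighbours of $S$
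independently, each with probability $p^{|S|}$. Apply Hoeffding's
inequality with $\lambda=p^{|S|}/k$, which is at least $n^{-1/4}$
by~\eqref{eq:parameters}. The failure probability is at most
$2\exp(-2\sqrt n)$, and there are at most
$k(n+1)^k=\exp(o(\sqrt n))$ choices of $S$ and the block.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:random}]
Assume the conclusions of both claims. Let $Q\in\calQ$, let $\chi_Mw_R$
be a term of order $1\le r\le2d$, and put $A=V(M)$. Remove the pairs of
$M$ one at a time with Claim~\ref{clm:step}, and then use $w_R\ge0$ to
drop the indicator of $Q$. This gives
\[
  \bigl|\E[\ind_Q\chi_Mw_R]\bigr|
  \le(\theta/p)^r\,\norm{\ind_Qw_R}_A
  \le(\theta/p)^r\,\norm{w_R}_A .
\]
To bound $\norm{w_R}_A$, fix $t_A$. At most $\binom{2r}{2}-r$ pairs of
$R$ lie inside $A$, and each contributes a factor of at most $1/p$.
Every other pair of $R$ joins $A$ to a single coordinate $j\notin A$.
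These coordinates are independent, and by Claim~\ref{clm:neighbours} the
product of the factors involving $t_j$ has average at most $1+1/k$.
Since $(1+1/k)^k\le3$ and $\binom{2r}{2}\le4dr$, we conclude
from~\eqref{eq:parameters} that
\[
  \bigl|\E[\ind_Q\chi_Mw_R]\bigr|
  \le3\,\theta^r p^{-\binom{2r}{2}}
  \le3\bigl(\theta p^{-4d}\bigr)^r
  \le3n^{-\eps r/4}. \qedhere
\]
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

The lower bound comes down to two facts. Truncating by the greedy
matching leaves only terms of high order once an edge is missing, and
each pair in the matching of a term gains a factor $n^{-\Omega(\eps)}$
against every set in a small family.

One factor of $\eps$ in the exponent $\eps^2D$ is this gain. The other
comes from taking $d=O(\eps D)$, which we need in order to pay for the
pairs inside $V(M)$. Can the exponent be improved to $\Omega(\eps D)$?

The Sherali--Adams lower bound of~\cite{dRPR24} needs more from its
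pseudo-measure than we prove here. In particular, the measure must be
almost nonnegative on all rectangles. Does truncating by the greedy
matching shorten that argument as well?

\end{document}
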